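\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\om}{\Omega}
\newcommand{\pom}{\partial\Omega}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A Two Phase Free Boundary Problem]{A Divergence Theorem approach to a Two Phase Free Boundary Problem}
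\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bortz and Hofmann, extending a theorem of Kenig and Toro, proved that the unit normal to a uniformly rectifiable domain is locally in VMO whenever the logarithms of the interior and exterior Poisson kernels are. We give a short and elementary proof, based on the divergence theorem and the inequalities of Harnack and of John and Nirenberg. It needs neither bounds for singular integrals nor their jump relations, so Ahlfors-David regularity can replace uniform rectifiability. One estimate on a single ball handles finite poles and poles at infinity together.
\end{abstract}

\maketitle

\section{Introduction}

How much does the Poisson kernel $k$ of a domain $\om\subset\ree$ say about its outer unit normal $\nu$? For sufficiently flat domains with Ahlfors-David regular (ADR) boundary, Alt and Caffarelli \cite{AC} and Jerison \cite{J} showed that H\"older continuity passes from $\log k$ to $\nu$. Kenig and Toro \cite{KT1,KT2} proved the corresponding statement for vanishing mean oscillation. In high dimensions flatness cannot be omitted, even for two-sided chord-arc domains \cite{AMT}.

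It can be omitted if the exterior Poisson kernel is also controlled. Kenig and Toro \cite{KT3} proved this for two-sided chord-arc domains by a blow-up argument. Bortz and Hofmann \cite{BH} extended the result to uniformly rectifiable (UR) boundaries, using non-tangential maximal estimates and jump relations for the gradient of the single layer potential. Bortz, Engelstein, Goering, Toro and Zhao \cite{BEGTZ} later showed that ADR suffices when $n\geq2$: they first deduce local uniform rectifiability from the hypotheses, and then follow the scheme of \cite{BH}. Jump relations are also central to the work of Prats and Tolsa \cite{PT} on the ratio of the two harmonic measures.

The purpose of this note is to prove the theorems of \cite{BH} without the theory of singular integrals. Terminology is explained below, and $n\ge1$ throughout.

\begin{theorem}\label{T1}
Let $\om_1=\om$ and $\om_2=\ree\setminus\overline{\om}$ be connected domains with common boundary $\pom$. Assume that $\pom$ is ADR and that $\sigma(\pom\setminus\partial_*\om)=0$. Let $k_i$ be the Poisson kernel of $\om_i$ with pole at a fixed point $X_i\in\om_i$. If $\log k_1,\log k_2\in VMO_{loc}(d\sigma)$, then $\nu\in VMO_{loc}(d\sigma)$.
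\end{theorem}

\begin{theorem}\label{T2}
Theorem \ref{T1} remains true if one or both of the poles are at infinity. Moreover, for any choice of poles, $\log k_1,\log k_2\in VMO(d\sigma)$ implies $\nu\in VMO(d\sigma)$.
\end{theorem}

Since UR sets are ADR by definition, Theorem \ref{T1} contains \cite[Theorem 1.1]{BH}. For a chord-arc domain, the corkscrew conditions give $\pom=\pom_2=\partial_*\om$, so Theorem \ref{T2} contains both parts of \cite[Theorem 1.2]{BH}. The assumption on $\partial_*\om$ is in fact redundant; see Remark \ref{rmt}.

Here is the idea. Let $u_1,u_2$ be the Green functions, normalized so that $k_1$ and $k_2$ are close to $1$ on a small ball. If both kernels were equal to $1$, then $u_1-u_2$ would be harmonic across $\pom$, and $\nu=-\nabla(u_1-u_2)$ would be smooth. In general $u_1-u_2=h-\cS f$ in the ball, where $h$ is harmonic and $\cS f$ is the potential of the small density $f=k_1-k_2$. Positivity of the $u_i$ bounds $h$, so nothing outside the ball has to be estimated. The divergence theorem shows that $\nu+\nabla h$ is close to $\nabla\cS f$ on $\pom$. At this point one would expect to need an $L^2$ bound for $f\mapsto\nabla\cS f$. But to estimate $|\nu+\nabla h|^2$ it is enough to test $\nabla\cS f$ against two vector fields, $\nu$ and $k_1\nabla h$. The first test is the divergence theorem again, and the second uses only that the kernel is odd.

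Besides singular integral bounds and jump relations, this removes from the proof in \cite{BH} the reverse H\"older and $A_\infty$ estimates, Bourgain's lemma, the sums over distant annuli, and the NTA estimates used there for poles at infinity.

We take from \cite{BH} the normalization of the kernels by their geometric means, and the idea of recovering $\nu$ from a single layer potential. The difference of the Green functions appears in the blow-up analysis of \cite{KT3}. Tangential integration by parts (see \cite{HMT}) and the antisymmetrization of an odd kernel (see \cite{DJ}) are standard devices. What appears to be new is their combination in Proposition \ref{main}.

\subsection{Notation and Definitions}

\begin{list}{$\bullet$}{\leftmargin=0.4cm \itemsep=0.15cm}
\item The symbol $a\lesssim b$ means $a\le Cb$, with $C$ depending only on $n$ and the ADR constant.

\item We write $\sigma=H^n|_{\pom}$ and, for $x\in\pom$, $\Delta(x,r)=B(x,r)\cap\pom$. When $0\in\pom$ we abbreviate $B_s=B(0,s)$ and $\Delta_s=\Delta(0,s)$. The Laplacian is denoted by $\cL$.

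\item For a surface ball $\Delta$, we set $b_\Delta=\fint_\Delta b\,d\sigma$ and $\osc(b,\Delta)=\fint_\Delta|b-b_\Delta|\,d\sigma$.

\item We fix a radial $\varphi\in C_0^\infty(B(0,1))$ with $\varphi\ge0$ and $\int\varphi=1$. We write $\varphi_t=t^{-n-1}\varphi(\cdot/t)$ and $u^t=\varphi_t*u$.
\end{list}

\begin{definition}({\bf ADR and the unit normal}).
The boundary is ADR if $C^{-1}r^n\le\sigma(\Delta(x,r))\le Cr^n$ for all $x\in\pom$ and $0<r<\diam\pom$. The measure theoretic boundary $\partial_*\om$ is the set of points at which both $\om$ and its complement have positive upper Lebesgue density. If $\pom$ is ADR, then it has Lebesgue measure zero and $\om$ has locally finite perimeter. If also $\sigma(\pom\setminus\partial_*\om)=0$, then the outer unit normal $\nu$ exists $\sigma$-a.e., and the divergence theorem holds \cite[Sections 5.8 and 5.11]{EG}:
\begin{equation}\label{GG}
\int_{\pom}F\cdot\nu\,d\sigma=\int_\om\dv F\,dX,\qquad F\in C_0^\infty(\ree;\ree).
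\end{equation}
\end{definition}

\begin{definition}\label{green}({\bf Green functions and Poisson kernels}).
Let $u_i\geq0$ be the Green function of $\om_i$ with pole $X_i$, extended by zero outside $\om_i$, and let $\omega_i$ be harmonic measure with the same pole. We use two classical facts (see \cite{AG}, and \cite{GM} for the plane). An ADR boundary satisfies the Wiener criterion, so $u_i$ is continuous away from $X_i$. Also, $\cL u_i=\omega_i-\delta_{X_i}$ as distributions in $\ree$.

A Green function with pole at infinity is a continuous function $u_i$ on $\ree$ that is positive and harmonic in $\om_i$ and zero elsewhere. Its harmonic measure is defined by $\omega_i=\cL u_i$. Such functions exist in unbounded NTA domains \cite{KT1}.

In both cases, to say that $k_i$ is the Poisson kernel means that $\omega_i=k_i\sigma$.
\end{definition}

\begin{definition}\label{vmo}({\bf VMO and VMO$_{loc}$}).
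We say that $b\in VMO_{loc}(d\sigma)$ if
\begin{equation}\label{eqvmo}
\lim_{r\to0}\,\sup_{x\in K}\,\osc\big(b,\Delta(x,r)\big)=0
\end{equation}
for every compact $K\subset\pom$. The space $VMO(d\sigma)$ is the closure in $BMO(d\sigma)$ of the bounded uniformly continuous functions. Its members satisfy \eqref{eqvmo} with $K=\pom$. Conversely, as is well known, a bounded function satisfying \eqref{eqvmo} with $K=\pom$ belongs to $VMO(d\sigma)$: it is the $BMO$ limit of its averages against Lipschitz bumps at small scales.
\end{definition}

\begin{definition}({\bf Local single layer potential}).
Let $\cE$ be the radial fundamental solution of $-\cL$. Thus $\cE(X)=c_n|X|^{1-n}$ if $n\geq 2$, and we take $\cE(X)=\frac1{2\pi}\log\frac2{|X|}$ if $n=1$. When $0\in\pom$ and $\diam\pom>1$, we set
\[
\cS g(X)=\int_{\Delta_1}\cE(X-z)\,g(z)\,d\sigma(z),\qquad g\in L^1(\Delta_1).
\]
\end{definition}

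\subsection{Preliminary Estimates and Observations}

We have $\cL\cS g=-g\sigma$ in $B_1$. Since $|\nabla\cE(X)|\lesssim|X|^{-n}$ is locally integrable in $\ree$, we also have $\cS g\in W^{1,1}(B_1)$ and
\begin{equation}\label{L1}
\|\nabla\cS g\|_{L^1(B_1)}\lesssim\|g\|_{L^1(\Delta_1)}.
\end{equation}
The kernel $\cK_t=\varphi_t*\nabla\cE$ is smooth and odd, and
\begin{equation}\label{kernel}
\nabla(\cS g)^t(X)=\int_{\Delta_1}\cK_t(X-z)\,g(z)\,d\sigma(z),\qquad |\cK_t(X)|\lesssim|X|^{-n}.
\end{equation}
Indeed, $\cK_t=\nabla\cE$ for $|X|>t$ by the mean value property, and $|\cK_t|\lesssim t^{-n}$ for $|X|\le t$.

On $B_2$, both $\cE(X)$ and $|X|^{1-n}$ lie between $0$ and $C|X|^{1/2-n}$. The upper ADR bound therefore gives
\begin{equation}\label{weak}
\sup_{y\in\Delta_1}\int_{\Delta_1}\Big(\cE(y-z)+|y-z|^{1-n}\Big)\,d\sigma(z)\lesssim1.
\end{equation}
We shall also use Schur's test, a consequence of the Cauchy-Schwarz inequality: a symmetric kernel $J\ge0$ with $\sup_y\int J(y,z)\,d\sigma(z)\le A$ defines an operator of norm at most $A$ on $L^2$.

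The VMO hypothesis enters only through the following standard lemma.

\begin{lemma}\label{JN}
Suppose that $\log k\in VMO_{loc}(d\sigma)$ and $K\subset\pom$ is compact, or that $\log k\in VMO(d\sigma)$ and $K=\pom$. For every $\eta>0$ there is $r_0>0$ such that, for $x\in K$ and $r<r_0$,
\[
\fint_{\Delta}\Big|\frac ka-1\Big|^2d\sigma\le\eta^2,\qquad\text{where }\ \Delta=\Delta(x,r),\quad a=e^{(\log k)_\Delta}.
\]
\end{lemma}

\begin{proof}
Put $b=\log k$. The John-Nirenberg inequality for doubling measures \cite[Theorem 2.2]{Bu} provides $C_0\geq1$, depending only on $n$ and ADR, with the following property. If $\osc(b,\Delta(y,s))\le\eps$ for all $y\in\Delta(x,C_0r)$ and $s\le C_0r$, then
\[
\fint_\Delta \exp\Big(\frac{|b-b_\Delta|}{C_0\eps}\Big)\,d\sigma\le C_0.
\]
For any $\eps>0$, this hypothesis holds for all $x\in K$ once $r$ is small. If $\eps\le1/(4C_0)$, then $|e^s-1|^2\le s^2e^{2|s|}\lesssim\eps^2e^{|s|/(C_0\eps)}$ for all real $s$. Take $s=b-b_\Delta$, average over $\Delta$, and choose $\eps$ to be a small multiple of $\eta$.
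\end{proof}

Estimate \eqref{sup} below is a known upper bound for the Green function; compare \cite{CFMS} and \cite[Section 2]{HM}. It follows directly from Harnack's inequality.

\begin{lemma}\label{harnack}
Let $x\in\pom$ and $0<r<\diam\pom$. Let $u\ge0$ be continuous in $B(x,r)$ and vanish on $\Delta(x,r)$. Suppose that $\cL u=k\sigma$ in $B(x,r)$, where $0\le k\in L^1(\Delta(x,r))$. Then
\begin{equation}\label{sup}
\sup_{B(x,r/2)}u\lesssim r^{1-n}\int_{\Delta(x,r)}k\,d\sigma.
\end{equation}
If $B(x,r)=B_1$, then $h=u+\cS k$ is harmonic in $B_1$, and $0\le h\lesssim\int_{\Delta_1}k\,d\sigma$ in $B_{1/2}$.
\end{lemma}

\begin{proof}
Replacing $u$ by $u(x+r\,\cdot)/r$, we may assume that $B(x,r)=B_1$. Since $\cL(u+\cS k)=0$ in $B_1$, the function $u+\cS k$ agrees a.e.\ with a harmonic function $h$. The subharmonic functions $u$ and $h-\cS k$ then agree a.e., and hence everywhere. Thus $h\ge u\ge0$ in $B_1$, and $h=\cS k$ on $\Delta_1$. By Harnack's inequality, Fubini's theorem and \eqref{weak},
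\[
\sup_{B_{1/2}}u\le\sup_{B_{1/2}}h\lesssim\fint_{\Delta_{1/2}}h\,d\sigma=\fint_{\Delta_{1/2}}\cS k\,d\sigma\lesssim\int_{\Delta_1}k\,d\sigma.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

Both theorems follow from one local estimate, in which the poles play no role.

\begin{proposition}\label{main}
Let $\om_1,\om_2$ be as in Theorem \ref{T1}, and let $x\in\pom$, $0<r<\diam\pom$ and $0<\eta\le1$. For $i=1,2$, let $u_i\ge0$ be continuous in $B(x,r)$ and vanish outside $\om_i$. Suppose that $\cL u_i=k_i\sigma$ in $B(x,r)$, where $k_i\ge0$ and
\[
\fint_{\Delta(x,r)}|k_i-1|^2\,d\sigma\le\eta^2.
\]
Then, for $0<\theta\le1/8$,
\begin{equation}\label{conclusion}
\osc\big(\nu,\Delta(x,\theta r)\big)\lesssim\theta+\theta^{-n/2}\eta^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
After rescaling, $B(x,r)=B_1$. Set
\[
v=u_1-u_2,\qquad f=(k_1-k_2)1_{\Delta_1},\qquad h_i=u_i+\cS k_i,\qquad h=h_1-h_2=v+\cS f.
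\]
In $L^2(\Delta_1)$ we have $\|k_i\|\lesssim1$ and $\|k_i-1\|+\|f\|\lesssim\eta$. Our aim is to show that $\nu$ is close to $-\nabla h$. Throughout, $0<t<1/4$.

\medskip\noindent{\it Step 1: uniform bounds.}
By Lemma \ref{harnack}, each $h_i$ is harmonic in $B_1$, and $0\le h_i\lesssim 1$ in $B_{1/2}$. Hence
\begin{equation}\label{hbound}
|\nabla h_i|+|\nabla^2h_i|\lesssim1\quad\text{in }B_{1/4}.
\end{equation}
For $y\in\Delta_{1/4}$, estimate \eqref{sup} in the ball $B(y,2t)$ gives
\[
|\nabla u_i^t(y)|\lesssim t^{-1}\sup_{B(y,t)}u_i\lesssim t^{-n}\int_{\Delta(y,2t)}k_i\,d\sigma.
\]
We apply Schur's test to the kernel $t^{-n}1_{\{|y-z|<2t\}}$. Since $(\cS k_i)^t=h_i-u_i^t$ in $B_{1/4}$ by the mean value property, we obtain
\begin{equation}\label{L2}
\|\nabla u_i^t\|_{L^2(\Delta_{1/4})}+\|\nabla(\cS k_i)^t\|_{L^2(\Delta_{1/4})}\lesssim1.
\end{equation}
Thus, along a sequence $t\to0$ that we now fix, there are weak limits in $L^2(\Delta_{1/4})$:
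\[
\nabla v^t\rightharpoonup P,\qquad\nabla(\cS f)^t\rightharpoonup W:=\nabla h-P.
\]

\medskip\noindent{\it Step 2: $P$ is close to $-\nu$.}
Let $\psi\in C_0^\infty(B_{1/4})$. For $w$ smooth in $B_{1/4}$, the divergence theorem \eqref{GG} gives
\begin{align}
\int\psi\,\nu\cdot\nabla w\,d\sigma&=\int_\om\big(\nabla\psi\cdot\nabla w+\psi\,\cL w\big)\,dX,\label{normal}\\
\int\psi\,(\nu_j\partial_lw-\nu_l\partial_jw)\,d\sigma&=\int_\om\big(\partial_j\psi\,\partial_lw-\partial_l\psi\,\partial_jw\big)\,dX.\label{tangent}
\end{align}
Take $w=v^t$. Note that $u_i=h_i-\cS k_i\in W^{1,1}(B_{1/2})$, that $u_i$ vanishes in the other domain, and that $\pom$ is Lebesgue null. Therefore
\[
1_\om\nabla v^t\longrightarrow1_\om\nabla v=\nabla u_1\quad\text{in }L^1(B_{1/4}).
\]
The right side of \eqref{tangent} thus tends to $\int_{B_1}(\partial_j\psi\,\partial_lu_1-\partial_l\psi\,\partial_ju_1)\,dX=0$. So $\nu_jP_l=\nu_lP_j$ a.e.\ for all $j,l$; that is, $P=(P\cdot\nu)\nu$.

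In \eqref{normal}, we have $\int_\om\nabla\psi\cdot\nabla v^t\,dX\to\int_{B_1}\nabla\psi\cdot\nabla u_1\,dX=-\int\psi k_1\,d\sigma$. Also $\cL v^t=\varphi_t*(f\sigma)$ in $B_{1/4}$, so
\[
\Big|\int_\om\psi\,\cL v^t\,dX\Big|\le\int(\varphi_t*|\psi|)\,|f|\,d\sigma\longrightarrow\int|\psi|\,|f|\,d\sigma.
\]
Hence $|\int\psi\,(P\cdot\nu+k_1)\,d\sigma|\le\int|\psi|\,|f|\,d\sigma$. The functions $\psi$ are dense in $L^2(\Delta_{1/4})$, so
\begin{equation}\label{pointwise}
|P\cdot\nu+k_1|\le|f|\quad\sigma\text{-a.e.\ on }\Delta_{1/4}.
\end{equation}
It follows that $|P+\nu|=|P\cdot\nu+1|\le|f|+|k_1-1|$ a.e., and
\begin{equation}\label{Pnu}
\|P+\nu\|_{L^2(\Delta_{1/4})}\lesssim\eta.
\end{equation}

\medskip\noindent{\it Step 3: two tests of $W$.}
Fix $\chi\in C_0^\infty(B_{1/4})$ with $0\le\chi\le1$, $\chi=1$ on $B_{1/8}$, and $|\nabla\chi|\lesssim1$. We claim that
\begin{equation}\label{tests}
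\Big|\int\chi\,\nu\cdot W\,d\sigma\Big|+\Big|\int\chi\,k_1\nabla h\cdot W\,d\sigma\Big|\lesssim\eta.
\end{equation}
It suffices to prove this with $\nabla(\cS f)^t$ in place of $W$, uniformly in $t$. For the first term, \eqref{normal} and \eqref{L1} give
\[
\Big|\int\chi\,\nu\cdot\nabla(\cS f)^t\,d\sigma\Big|\lesssim\|\nabla\cS f\|_{L^1(B_1)}+\|\varphi_t*(f\sigma)\|_{L^1(\ree)}\lesssim\|f\|_{L^1(\Delta_1)}\lesssim\eta.
\]
For the second, let $F=\chi\nabla h$, extended by zero. By \eqref{hbound}, $|F|+|\nabla F|\lesssim1$. Since $\cK_t$ is odd,
\begin{multline*}
\int k_1\,F\cdot\nabla(\cS f)^t\,d\sigma+\int f\,F\cdot\nabla(\cS k_1)^t\,d\sigma\\
=\int_{\Delta_1}\!\int_{\Delta_1}\big(F(y)-F(z)\big)\cdot\cK_t(y-z)\,k_1(y)f(z)\,d\sigma(z)\,d\sigma(y).
\end{multline*}
By \eqref{kernel}, we have $|(F(y)-F(z))\cdot\cK_t(y-z)|\lesssim|y-z|^{1-n}$. So \eqref{weak} and Schur's test bound the right side by $C\|k_1\|_{L^2(\Delta_1)}\|f\|_{L^2(\Delta_1)}\lesssim\eta$. The second integral on the left is $O(\eta)$ by \eqref{L2} and Cauchy-Schwarz. Hence so is the first, and \eqref{tests} is proved.

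\medskip\noindent{\it Step 4: conclusion.}
Since $\nu+\nabla h=W+(P+\nu)$, we have on $\Delta_{1/4}$
\[
|\nu+\nabla h|^2=W\cdot(\nu+k_1\nabla h)+(P+\nu)\cdot(\nu+k_1\nabla h)+(1-k_1)\,(\nu+\nabla h)\cdot\nabla h.
\]
Integrate against $\chi\,d\sigma$. The first term contributes $O(\eta)$ by \eqref{tests}. The other two do so by Cauchy-Schwarz, using \eqref{hbound}, \eqref{Pnu} and $\|k_1-1\|_{L^2(\Delta_1)}\lesssim\eta$. Thus
\begin{equation}\label{final}
\int_{\Delta_{1/8}}|\nu+\nabla h|^2\,d\sigma\lesssim\eta.
\end{equation}
Finally, $|\nabla h-\nabla h(0)|\lesssim\theta$ on $B_\theta$ by \eqref{hbound}, and $\sigma(\Delta_\theta)\gtrsim\theta^n$. Therefore
\[
\osc(\nu,\Delta_\theta)\le2\fint_{\Delta_\theta}|\nu+\nabla h(0)|\,d\sigma\lesssim\theta+\theta^{-n/2}\eta^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Let $K\subset\pom$ be compact; if both $\log k_i$ are in $VMO(d\sigma)$, take $K=\pom$ instead. Fix $\theta\in(0,1/8]$ and put $\eta=\theta^{n+2}$. Let $r_0$ be given by Lemma \ref{JN} for both kernels, and decrease it so that it is less than $\diam\pom$ and less than the distance from $\pom$ to any finite pole.

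Let $x\in K$ and $r<r_0$, and let $a_i$ be the constant of Lemma \ref{JN} for $k_i$ and $\Delta(x,r)$. By Definition \ref{green}, Proposition \ref{main} applies to $u_i/a_i$ and $k_i/a_i$. It yields
\[
\osc\big(\nu,\Delta(x,s)\big)\lesssim\theta\qquad\text{for all }x\in K,\ \ 0<s<\theta r_0.
\]
Since $\theta$ is arbitrary, $\nu$ satisfies \eqref{eqvmo} on $K$. As $\nu$ is bounded, this proves both theorems.
\end{proof}

\begin{remark}
Under the exact hypotheses of \cite{BH}, Step 3 can be skipped. There, UR is defined by the uniform $L^2$ boundedness of the truncated Riesz transforms. The kernel $\cK_t$ differs from the truncation of $\nabla\cE$ by at most $Ct^{-n}1_{\{|X|\le t\}}$, so that bound gives $\|W\|_{L^2(\Delta_{1/4})}\lesssim\eta$. Then \eqref{final} is immediate from \eqref{Pnu}.
\end{remark}

\begin{remark}\label{rmt}
The condition $\sigma(\pom\setminus\partial_*\om)=0$ follows from the other hypotheses of the theorems. Indeed, without it, \eqref{GG} still holds if we set $\nu=0$ on $N=\pom\setminus\partial_*\om$, and the proof of \eqref{pointwise} is unchanged. On $N\cap\Delta_{1/4}$, that inequality gives $1\le|f|+|k_1-1|$ a.e. In the original scale, this implies $\sigma(N\cap\Delta(x,r/4))\lesssim\eta^2r^n$. By Lemma \ref{JN}, we may let $\eta\to0$ as $r\to0$. So $N$ has $\sigma$-density zero at every point of $\pom$, and $\sigma(N)=0$. This recovers, now also in the plane, the conclusion $\nu\in VMO_{loc}(d\sigma)$ under the hypotheses of \cite[Theorem 1.1]{BEGTZ}. The flatness conclusions of that theorem are not addressed here.
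\end{remark}

\end{document}
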